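\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\alp}{\alpha}
\newcommand{\dom}{\Omega}
\newcommand{\domb}{\overline{\Omega}}
\newcommand{\He}[1]{\ensuremath{(\mathrm{H}_\eta^{#1})}}
\newcommand{\Hm}{\ensuremath{(\mathrm{H}_\mu)}}
\numberwithin{equation}{section}

\title[Neumann problems and a quadratic barrier]{A quadratic barrier for nonlocal Neumann type problems in a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two central theorems of Barles, Chasseigne, Georgelin and Jakobsen on nonlocal Neumann problems in a half space: comparison for reflections that contract in the normal direction, and convergence of all the reflection models to a classical Neumann problem as $\alp\to2^-$. Both proofs rest on one inequality for one quadratic function. We also show that a change of variables along rays turns censored stable jumps into a contracting reflection. The same argument then gives comparison in the censored case of order $\alp\in(1,2)$, without the boundary H\"older condition required before.
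\end{abstract}
\maketitle

\section{Introduction}

A diffusion can leave a domain only through the boundary, so reflecting it changes nothing inside. A jump process can leave from any point, and each rule for bringing it back produces a different operator in the interior. Barles, Chasseigne, Georgelin and Jakobsen \cite{BCGJ} built a viscosity theory for a large class of such rules in a half space. They also proved that the choice of rule is forgotten when the order of the operator tends to two. The purpose of this article is to reach their main results by a shorter route.

\medskip
\noindent\textsc{The equation and the reflections --}
Let $\dom=\{(x',x_N)\in\R^N: x_N>0\}$. The problem is
\begin{equation}\label{E}
\begin{cases}
u-I[u]=f&\text{in }\dom,\\
-\del_Nu=0&\text{on }\del\dom,
\end{cases}
\qquad
I[u](x)=\mathrm{P.V.}\int\big[u(P(x,z))-u(x)\big]\,d\mu(z),
\end{equation}
where $\mu$ is a L\'evy measure and $P(x,z)=x+\eta(x,z)\in\domb$. Jumps that stay inside are left alone: $\eta(x,z)=z$. For the others, the four model choices of $\eta(x,z)$ are
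\begin{align*}
&\text{(a)}\ \ 0\quad\text{[censored]},
&&\text{(b)}\ \ z\,x_N/|z_N|\quad\text{[stopped at the boundary]},\\
&\text{(c)}\ \ (z',-x_N)\quad\text{[projected]},
&&\text{(d)}\ \ (z',-2x_N-z_N)\quad\text{[mirror]}.
\end{align*}

\medskip
\noindent\textsc{Main results --}
Our only barrier is $V(x)=|x-2e_N|^2$. In Section~\ref{sec:def} we check that the part $I_1$ of $I$ coming from $|z|<1$ satisfies
\[
I_1[V]\le\tfrac12V+C_0-2\gamma,
\]
where $\gamma\ge0$ is the inward drift created by the reflection. A small multiple of $V$ then does three things. It makes suprema attained, it rules out the boundary condition at maximum points, and through $-2\gamma$ it absorbs errors made near the boundary.

Section~\ref{sec:comp} proves the comparison principle \cite[Theorem 4.1]{BCGJ}, which covers (b)--(d). The test function is a quadratic polynomial. There are no cut-off functions, and no separate treatment of interior and boundary maxima.

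Section~\ref{sec:cens} brings model (a) with $\alp\in(1,2)$ under the same proof. In \cite[Theorem 6.1(b)]{BCGJ}, comparison requires a H\"older condition of exponent greater than $\alp-1$ at the boundary, and the need for this condition is left open. We remove it. As a result, no regularity theory is needed for well-posedness.

Section~\ref{sec:limit} proves the convergence theorem \cite[Theorem 7.1]{BCGJ}, with a factor $\frac12$ restored in the limit equation (Remark~\ref{rem:half}). The original proof uses half-relaxed limits, weak limits of four families of measures, a Pucci operator on the boundary, and the comparison principle for second order Neumann problems. We use none of these. We compare the solutions directly with finite sums of exponentials, by Taylor's formula and the barrier $V$.

The proofs of the three theorems use no result from \cite{BCGJ}. We do not revisit the remaining parts of that paper: existence by truncation, the weakly singular censored case of its Section~5, and the other statements of its Section~6.

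\medskip
\noindent\textsc{Related work --}
Three ideas are taken from \cite{BCGJ}: the sign of the normal drift, different weights for the normal and tangential distances in the doubling of variables \cite{CIL}, and the use of Fatou's lemma for large jumps. Centering the localization term at an interior point, so that it also rules out the boundary condition, comes from Barles, Georgelin and Jakobsen \cite{BGJ}, who treat model (c) for nonlinear equations in general domains. Comparison proofs organized around a coupling and a Lyapunov function are developed by Della Corte, Fuchs, Kraaij and Nendel \cite{DFKN}.

Censored stable processes go back to Bogdan, Burdzy and Chen \cite{BBC}. Ghilli \cite{Gh} proves comparison for censored operators of order less than one with a dominating gradient term. Boundary regularity of weak solutions is studied in \cite{AFR,Fa}. Writing a L\'evy kernel as the image of a fixed measure is classical, and Guillen, Mou and \'Swi\k{e}ch \cite{GMS} use transport between L\'evy measures to prove comparison. Our change of variables is an explicit transport of this kind. To our knowledge, its contraction property and Theorem~\ref{thm:cens} are new.

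The limit $\alp\to2^-$ has also been obtained by probabilistic methods for model (c) in bounded convex domains \cite{RS}, and by variational methods for a different nonlocal Neumann condition \cite{DRV,FK}. These works do not cover a general $\eta$. Our argument follows the consistency and stability pattern of numerical analysis, with a barrier for the boundary layer. For Neumann problems with integrable kernels this pattern appears in \cite{CERW,YLTY}.

\section{Assumptions, definition of solutions, and the barrier}\label{sec:def}

We keep the labels of \cite{BCGJ}. The map $\sigma_i$ changes the sign of the $i$-th coordinate, $t^-=\max(-t,0)$, and $\eta$ is Borel measurable in $z$.
\begin{itemize}
\item[$(\mathrm H_f)$] $f\in C_b(\domb)$.
\item[\Hm] $\mu=c\mu_*+\mu_\#$, where $c\in\{0,1\}$, $\mu_*$ and $\mu_\#$ are nonnegative Radon measures on $\R^N\setminus\{0\}$, $\mu_*$ is symmetric, and
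\[
\int1\wedge|z|^2\,d\mu_*<\infty,\qquad\int_{|z|<1}|z|\,d\mu_*=\infty,\qquad\int1\wedge|z|\,d\mu_\#<\infty.
\]
\item[\He0] $P(x,z)\in\domb$, and $\eta(x,z)=z$ if $x_N+z_N>0$.
\item[\He1] $|\eta(x,z)|\le c_\eta|z|$.
\item[\He2] $\eta(x,\sigma_iz)_i=-\eta(x,z)_i$ for $i<N$.
\item[\He3] $\eta(y,z)\to\eta(x,z)$ for $\mu$-a.e.\ $z$ as $y\to x$.
\item[\He4] $|\eta(x,z)'-\eta(y,z)'|\le C|z||x'-y'|$ if $x_N=y_N>0$.
\item[\He5] Non-censored cases: $|P(x,z)_N-P(y,z)_N|\le|x_N-y_N|$.
\item[\He6] Censored case: $\eta(x,z)=z$ if $x_N+z_N\ge0$, and $\eta(x,z)=0$ otherwise.
\end{itemize}

\begin{remark}
In \cite{BCGJ} the symmetry of $\mu_*$ is applied to functions odd in $z'$ as well as to functions odd in $z$. Accordingly, we take it to mean invariance under each $\sigma_i$. With \He2, the substitution $z\mapsto\sigma_iz$ in the $i$-th component gives
\begin{equation}\label{cancel}
\int_{r\le|z|<R}\big(\eta(x,z)',z_N\big)\,d\mu_*(z)=0\qquad(0<r<R).
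\end{equation}
This identity is the only consequence of the symmetry of $\mu_*$ that we need.
\end{remark}

We write $I=I_\delta+I^\delta$, where $I_\delta$ is the principal value integral over $|z|<\delta$ and $I^\delta$ is the integral over $|z|\ge\delta$. The following is \cite[Definition 2.1]{BCGJ}.

\begin{definition}\label{def}
A bounded usc function $u$ on $\domb$ is a \emph{subsolution} of \eqref{E} if, whenever $\phi\in C^2(\R^N)$, $\delta>0$, and $x$ maximizes $u-\phi$ over $B(x,c_\eta\delta)\cap\domb$,
\begin{align*}
&u(x)\le f(x)+I_\delta[\phi](x)+I^\delta[u](x)&&\text{if }x\in\dom\text{ or }c=0,\\
&\del_N\phi(x)\ge0&&\text{if }x\in\del\dom\text{ and }c=1.
\end{align*}
A function $v$ is a \emph{supersolution} if $-v$ is a subsolution with datum $-f$. A \emph{solution} has both properties.
\end{definition}

Throughout the paper,
\[
V(x)=|x-2e_N|^2,\qquad m=\mu(\{|z|\ge1\}),\qquad
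\gamma(x)=\int_{|z|<1}\big(\eta(x,z)_N-z_N\big)\,d(c\mu_*)(z).
\]
Note that $\del_NV=-4$ on $\del\dom$. Also $\gamma\ge0$, because \He0 gives
\begin{equation}\label{push}
\eta(x,z)_N-z_N\ge(x_N+z_N)^-.
\end{equation}

\begin{lemma}\label{lem:V}
Assume \Hm\ and \He0--\He2. Let $x\in\dom$, or $x\in\domb$ if $c=0$.

\noindent$(i)$ For $\phi\in C^2(\R^N)$, $I_\delta[\phi](x)$ exists and tends to $0$ as $\delta\to0$.

\noindent$(ii)$ There is $C_0$, depending only on $c_\eta$ and on an upper bound $\Lambda$ for $\int_{|z|<1}|z|^2d\mu+\int_{|z|<1}|z|\,d\mu_\#$, such that
\begin{equation}\label{barrier}
I_1[V](x)\le\tfrac12V(x)+C_0-2\gamma(x).
\end{equation}

\noindent$(iii)$ Let $0<x_N\le\frac14$ and $0<\alp<2$. If $c\mu_*\ge c_*|z|^{-N-\alp}dz$ on $\{|z|<4x_N\}$, then $\gamma(x)\ge c_*c_N\,x_N^{1-\alp}$, where $c_N>0$ depends only on $N$.
\end{lemma}

\begin{proof}
Add and subtract $D\phi(x)\cdot\eta$ and use \eqref{cancel}. This gives
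\begin{align*}
I_\delta[\phi](x)={}&\int_{|z|<\delta}\big[\phi(x+\eta)-\phi(x)-D\phi(x)\cdot\eta\big]\,d\mu\\
&+D\phi(x)\cdot\int_{|z|<\delta}\eta\,d\mu_\#+\del_N\phi(x)\int_{|z|<\delta}(\eta_N-z_N)\,d(c\mu_*).
\end{align*}
The first two integrals converge absolutely by \He1. So does the third, since $\eta=z$ for $|z|<x_N$. This proves $(i)$. For $\phi=V$ we obtain
\[
I_1[V](x)\le c_\eta^2\Lambda+2c_\eta\Lambda\sqrt{V(x)}+2(x_N-2)\gamma(x).
\]
Since $\gamma\ge0$, and $\gamma=0$ for $x_N\ge1$, the last term is at most $-2\gamma(x)$. Young's inequality gives $(ii)$. For $(iii)$, integrate \eqref{push} over the ball $B(-3x_Ne_N,x_N)$, where $(x_N+z_N)^-\ge x_N$ and $|z|<4x_N$.
\end{proof}

\section{Comparison in non-censored cases}\label{sec:comp}

\begin{theorem}\label{thm:comp}
Assume \Hm\ and \He0--\He5. Let $u$ be a subsolution of \eqref{E} with datum $f_1\in C_b(\domb)$, and let $v$ be a supersolution with datum $f_2\in C_b(\domb)$. Then
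\[
\sup_{\domb}\,(u-v)\le\sup_{\domb}\,(f_1-f_2).
\]
In particular, $f_1\le f_2$ implies $u\le v$ in $\domb$.
\end{theorem}

\begin{proof}
Put $W(x,y)=u(x)-v(y)$, $A=\|u\|_\infty+\|v\|_\infty$ and $M=\sup(u-v)$. For $\nu>0$ let
\[
M_\nu=\max_{\domb}\,(u-v-2\nu V),\qquad K=\{x\in\domb:\nu V(x)\le2A\}.
\]
The set $K$ is compact, and $M_\nu\to M$ as $\nu\to0$. We keep $\nu$ fixed until the last line.

\smallskip
\noindent\textbf{Step 1 --} \textit{The test function.}
Write $\zeta=\eta(x,z)'-\eta(y,z)'$ and
\[
Q(x,y)=\int_{|z|<1}|\zeta|^2\,d\mu+2|x'-y'|\int_{|z|<1}|\zeta|\,d\mu_\#.
\]
By \He1 and \He3, $Q$ is continuous on $\domb\times\domb$. By \He4 and continuity, there is $C_1>0$ such that $Q\le C_1|x'-y'|^2$ whenever $x_N=y_N$. Hence, for each integer $n\ge1$, $|x_N-y_N|$ is bounded away from zero on the compact subset of $K\times K$ where $nQ\ge C_1n|x'-y'|^2+\frac1n$. We can therefore choose $k_n\ge n$ so that
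\begin{equation}\label{rho}
\rho_n(x,y):=n|x'-y'|^2+k_n|x_N-y_N|^2\quad\text{satisfies}\quad nQ\le C_1\rho_n+\tfrac1n\ \text{ on }K\times K.
\end{equation}

Let $\Phi(x,y)=\rho_n(x,y)+\nu V(x)+\nu V(y)$, and let $(x_n,y_n)$ maximize $W-\Phi$ over $\domb\times\domb$. Comparison with the point $(2e_N,2e_N)$ gives $\Phi(x_n,y_n)\le2A$. So $x_n,y_n\in K$, and along a subsequence both tend to the same point $X$. Comparison with the diagonal gives
\begin{equation}\label{diag}
M_\nu+\rho_n(x_n,y_n)\le W(x_n,y_n)-\nu V(x_n)-\nu V(y_n).
\end{equation}
By semicontinuity, the upper limit of the right-hand side is at most $M_\nu$. Thus $\rho_n(x_n,y_n)\to0$.

\smallskip
\noindent\textbf{Step 2 --} \textit{The viscosity inequalities.}
Write $(x,y)$ for $(x_n,y_n)$, and $P_z=(P(x,z),P(y,z))$. If $x_N=0$, then $\del_{x_N}\Phi=-2k_ny_N-4\nu<0$, and likewise for $y$. So both points lie in $\dom$ when $c=1$. For either value of $c$ we may thus add the inequalities for $u$ and $-v$. By Lemma~\ref{lem:V}$(i)$,
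\[
W(x,y)\le f_1(x)-f_2(y)+\int_{|z|\ge\delta}\big[W(P_z)-W(x,y)\big]\,d\mu+o_\delta(1).
\]
For $|z|<1$ we use maximality and then \He5:
\begin{align*}
W(P_z)-W(x,y)&\le\Phi(P_z)-\Phi(x,y)\\
&\le n|\zeta|^2+2n(x'-y')\cdot\zeta\\
&\quad+\nu\big[V(P(x,z))-V(x)\big]+\nu\big[V(P(y,z))-V(y)\big].
\end{align*}
By \eqref{cancel}, $\zeta$ has zero $\mu_*$-integral over $\delta\le|z|<1$. Letting $\delta\to0$, we get
\begin{multline*}
(1+m)W(x,y)\le f_1(x)-f_2(y)+nQ(x,y)\\
+\nu I_1[V](x)+\nu I_1[V](y)+\int_{|z|\ge1}W(P_z)\,d\mu.
\end{multline*}
By \eqref{diag}, the left-hand side is at least $(1+m)M_\nu+\nu V(x)+\nu V(y)$. Inserting \eqref{barrier} and \eqref{rho} yields
\begin{multline}\label{key}
(1+m)M_\nu\le f_1(x)-f_2(y)+C_1\rho_n(x,y)+\tfrac1n+2C_0\nu\\
-2\nu\big(\gamma(x)+\gamma(y)\big)+\int_{|z|\ge1}W(P_z)\,d\mu.
\end{multline}

\smallskip
\noindent\textbf{Step 3 --} \textit{Passing to the limit.}
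Drop the $\gamma$-terms and let $n\to\infty$. By \He3 and semicontinuity, $\limsup W(P_z)\le M$ for $\mu$-a.e.\ $z$. Fatou's lemma gives
\[
(1+m)M_\nu\le\sup(f_1-f_2)+2C_0\nu+mM,
\]
and the theorem follows as $\nu\to0$.
\end{proof}

\section{Comparison in the censored case}\label{sec:cens}

Here the measure is that of \cite[Section 6]{BCGJ}:
\begin{itemize}
\item[$(\mathrm H_\mu'')$] \Hm\ holds with $c=1$ and $d\mu_*=|z|^{-N-\alp}dz$, where $\alp\in(1,2)$. Moreover $\int1\wedge|z|^{\alp-1}d\mu_\#<\infty$, and $\mu_\#(\{z_N=-t\})=0$ for all $t>0$.
\end{itemize}

\begin{theorem}\label{thm:cens}
Assume $(\mathrm H_\mu'')$ and \He6. If $u$ is a subsolution and $v$ a supersolution of \eqref{E}, with data $f_1,f_2\in C_b(\domb)$, then $\sup_{\domb}(u-v)\le\sup_{\domb}(f_1-f_2)$.
\end{theorem}

Censoring violates \He5, since one of two nearby points may jump while the other stays. However, the operator depends only on the distribution of the jumps, and we are free to parametrize them differently. Let
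\[
\hat\eta(x,z)=\frac{x_N}{(x_N^\alp+|z_N|^\alp)^{1/\alp}}\;z\quad\text{if }z_N<0,\qquad\hat\eta(x,z)=z\quad\text{if }z_N\ge0.
\]
This is a smoothed version of model (b), which corresponds to $\alp=\infty$ in the formula. Define $\hat I$ and $\hat\gamma$ like $I$ and $\gamma$, using $\hat\eta$ in the $\mu_*$-integrals and keeping $\eta$ in the $\mu_\#$-integrals.

\begin{lemma}\label{lem:hat}
$(i)$ The map $\hat\eta$ satisfies $x+\hat\eta\in\domb$ and \He1--\He5. Lemma~\ref{lem:V} holds for $\hat I$ and $\hat\gamma$, with a larger $C_0$.

\noindent$(ii)$ If $u$ is a subsolution, $\phi\in C^2(\R^N)$, and $x\in\dom$ maximizes $u-\phi$ over $\domb$, then $u(x)\le f(x)+\hat I_\delta[\phi](x)+\hat I^\delta[u](x)$ for all $\delta>0$.
\end{lemma}

\begin{proof}
$(i)$ Conditions \He1--\He4 are clear. Let $z_N=-t<0$. Then
\[
\frac{\del}{\del x_N}\big(x_N+\hat\eta_N\big)=1-\big(1+(x_N/t)^\alp\big)^{-1-1/\alp}\in[0,1],
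\]
which gives \He5. From $|\hat\eta_N|\le\min(t,x_N)$ we get $x+\hat\eta\in\domb$ and \eqref{push}. Finally, for $x\in\dom$,
\[
\hat\eta_N-z_N=t\Big(1-\big(1+(t/x_N)^\alp\big)^{-1/\alp}\Big)\le|z|^{1+\alp}x_N^{-\alp}.
\]
Hence the integral defining $\hat\gamma$ converges, $\hat\gamma\le|S^{N-1}|x_N^{-\alp}$, and $2(x_N-2)\hat\gamma\le-2\hat\gamma+2|S^{N-1}|$. With these facts in place of \He0, the proof of Lemma~\ref{lem:V} is unchanged.

$(ii)$ In the coordinates $s=|z|^{-\alp}$, $\theta=z/|z|$, we have $d\mu_*=\alp^{-1}ds\,d\theta$, and $\hat\eta(x,\cdot)$ is the translation
\[
(s,\theta)\mapsto\big(s+s_0(\theta),\theta\big),\qquad s_0(\theta)=(\theta_N^-/x_N)^\alp.
\]
It preserves $\mu_*$, and its image $\{s>s_0(\theta)\}$ is exactly $H=\{z\ne0:x+z\in\dom\}$. Let $B_r=\{0<|z|<r\}$, and let $E_r\subset B_r$ be its image. Since $s_0\le x_N^{-\alp}$, the mass $\mu_*(B_r\setminus E_r)$ is bounded uniformly in $r$, and $E_\delta\supset B_{\delta'}$ for some $\delta'\in(0,\delta)$.

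The $\mu_*$-part of $\hat I_\delta[\phi](x)+\hat I^\delta[u](x)$ equals
\[
\lim_{r\to0}\int_{E_\delta\setminus E_r}\big[\phi(x+z)-\phi(x)\big]\,d\mu_*+\int_{H\setminus E_\delta}\big[u(x+z)-u(x)\big]\,d\mu_*.
\]
Replacing $E_r$ by $B_r$ changes the first integral by $O(r)$. On $E_\delta\setminus B_{\delta'}$, the increments of $\phi$ dominate those of $u$. So the expression is at least the $\mu_*$-part of $I_{\delta'}[\phi](x)+I^{\delta'}[u](x)$. The same domination on $B_\delta\setminus B_{\delta'}$ compares the $\mu_\#$-parts. Now apply Definition~\ref{def} with $\delta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cens}]
By Lemma~\ref{lem:hat}, we can run Steps 1 and 2 above with $\hat I$, taking $Q=\int_{|z|<1}|\hat\eta(x,z)'-\hat\eta(y,z)'|^2d\mu_*$. Only the $\mu_\#$-integral over $|z|<1$ needs a new estimate.

Let $t_n>0$ and $T_n$ be the smaller and the larger of the last coordinates of $x=x_n$ and $y=y_n$. Outside the strip $S_n=\{-T_n\le z_N<-t_n\}$ we have $\eta(x,z)=\eta(y,z)$, so the jump does not change $\rho_n$. On $S_n$, since $V\ge0$ and $\nu V\le2A$ on $K$,
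\[
W(P_z)-W(x,y)\le2A\le6A+\nu\big[V(P(x,z))-V(x)\big]+\nu\big[V(P(y,z))-V(y)\big].
\]
Thus \eqref{key} holds for $\hat I$, with $\hat\gamma$ in place of $\gamma$ and with the extra term $6A\,\mu_\#(S_n)$ on the right.

Suppose $X_N=0$, so that $t_n\to0$. By $(\mathrm H_\mu'')$ and dominated convergence,
\[
\mu_\#(S_n)\le\mu_\#(\{|z|>t_n\})=o(t_n^{1-\alp}).
\]
On the other hand, $\hat\gamma(x)+\hat\gamma(y)\ge c_Nt_n^{1-\alp}$ for large $n$, by Lemma~\ref{lem:V}$(iii)$. The right-hand side of the inequality then tends to $-\infty$, which is impossible.

Hence $X_N>0$. The strips $S_n$ stay away from the origin and shrink to the $\mu_\#$-null hyperplane $\{z_N=-X_N\}$, so $\mu_\#(S_n)\to0$. For $z$ off this hyperplane, $\eta(\cdot,z)$ is continuous at $X$. Step~3 therefore applies without change.
\end{proof}

\begin{remark}
Under $(\mathrm H_f)$, \Hm\ and \He0--\He3, \cite[Theorem 3.2]{BCGJ} provides a subsolution $\overline u$ and a supersolution $\underline u$ with $\underline u\le\overline u$. Together with Theorem~\ref{thm:cens}, this shows that the censored problem of this section has exactly one solution for every $f\in C_b(\domb)$ and every $N$. For $N\ge2$, the existence result \cite[Theorem 6.3]{BCGJ} asks for two bounded tangential derivatives of $f$.
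\end{remark}

\section{The limit as $\alp\to2^-$}\label{sec:limit}

This section uses only Section~\ref{sec:def}. Let $g\ge0$ be bounded, measurable, and differentiable at $0$, with $g(0)>0$. Fix $C_g$ such that $|g(z)-g(0)|\le C_g|z|$. For $\alp\in(1,2)$ put
\[
\eps=2-\alp,\qquad d\lambda_\alp=\frac{\eps\,dz}{|z|^{N+\alp}},\qquad\mu=g\,\lambda_\alp.
\]
In polar coordinates,
\begin{equation}\label{moments}
\int_{|z|<r}z_iz_j\,d\lambda_\alp=\frac{|S^{N-1}|}{N}\,r^\eps\,\delta_{ij},\qquad m=O(\eps).
\end{equation}
Condition \Hm\ holds with $c=1$ and $\mu_*=(g(0)-C_g|z|)^+\lambda_\alp$, since then $0\le\mu_\#\le2C_g|z|\lambda_\alp$. By \eqref{moments}, the constant $C_0$ in \eqref{barrier} does not depend on $\alp$.

The limit problem is
\begin{equation}\label{local}
u-Lu=f\quad\text{in }\dom,\qquad-\del_Nu=0\quad\text{on }\del\dom,
\end{equation}
where
\[
L=a\Delta+b\cdot D,\qquad a=g(0)\frac{|S^{N-1}|}{2N},\qquad b=Dg(0)\frac{|S^{N-1}|}{N}.
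\]
It is understood in the usual viscosity sense \cite[Section 7]{CIL}: at a boundary point, a test function must satisfy at least one of the two inequalities.

\begin{theorem}\label{thm:limit}
Assume $(\mathrm H_f)$ and \He0--\He2. For $\alp\in(1,2)$, let $u_\alp$ be any solution of \eqref{E} with $\mu=g\lambda_\alp$. Then \eqref{local} has a unique bounded solution $u$, and $u_\alp\to u$ locally uniformly in $\domb$ as $\alp\to2^-$.
\end{theorem}

\begin{remark}\label{rem:half}
The arXiv version of \cite{BCGJ} has $N$ instead of $2N$ in $a$; the factor $\frac12$ of Taylor's formula is missing there. To check the value, take $N=1$, $g=1$, $f=\cos x$ and the mirror reflection. Then $u_\alp=(1+a_\alp)^{-1}\cos x$, where $a_\alp=\int(1-\cos z)\,d\lambda_\alp\to1=|S^0|/2$.
\end{remark}

Let $\mathcal D$ be the space of real functions $w\in C^3(\R^N)$ that are bounded on $\domb$, together with their derivatives up to order three, and satisfy $\del_Nw=0$ on $\del\dom$. We need two facts about it.

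\begin{lemma}\label{lem:dense}
For every $\nu>0$ there is $w\in\mathcal D$ such that $|w-Lw-f|\le\nu(1+V)$ in $\domb$.
\end{lemma}

\begin{proof}
Take a ball outside which $\nu V\ge2\|f\|_\infty$. Choose a continuous function on $\R^N$, periodic in each variable and bounded by $\|f\|_\infty$, that equals $f$ on the part of $\domb$ inside this ball. Approximate it uniformly within $\nu$ by a real trigonometric polynomial $p$. Then $|p-f|\le\nu(1+V)$ in $\domb$.

It remains to solve $w-Lw=p$ in $\mathcal D$. By linearity and taking real parts, it suffices to treat $p=e^{i\xi\cdot x}$. A solution is
\[
w(x)=\frac{e^{i\xi\cdot x}+i\xi_N\kappa^{-1}e^{i\xi'\cdot x'-\kappa x_N}}{1+a|\xi|^2-ib\cdot\xi},
\qquad\text{where}\quad a\kappa^2-b_N\kappa=1+a|\xi'|^2-ib'\cdot\xi',
\]
provided $\operatorname{Re}\kappa>0$. Such a root exists: the discriminant has real part greater than $b_N^2$, so its principal square root has real part greater than $|b_N|$.
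\end{proof}

\begin{lemma}\label{lem:cons}
For $w\in\mathcal D$ there is $C_w$, independent of $\alp$, such that
\[
|I_1[w](x)-Lw(x)|\le C_w\,\eps\log^+(1/x_N)+o(1)\quad\text{as }\alp\to2^-,
\]
uniformly in $x\in\dom$.
\end{lemma}

\begin{proof}
Let $r=\min(x_N,1)$ and $G(z)=[w(P(x,z))-w(x)]\,g(z)$. For $|z|<r$ we have $\eta=z$, so
\[
G(z)=g(0)\,Dw\cdot z+\tfrac12g(0)\,D^2w\,z\cdot z+(Dw\cdot z)(Dg(0)\cdot z)+R(z).
\]
Here the derivatives of $w$ are taken at $x$, and $|R(z)|\le|z|^2\omega(|z|)$ for a bounded function $\omega$, independent of $x$, with $\omega(0^+)=0$. The first term is odd. By \eqref{moments}, the next two have $\lambda_\alp$-integral $r^\eps Lw(x)$ over $|z|<r$. The remainder contributes at most $|S^{N-1}|\int_0^1\omega(s^{1/\eps})\,ds$, which tends to $0$.

For $r\le|z|<1$, the Neumann condition gives $|\del_Nw(x)|\le Cx_N\le C|z|$. Hence
\[
G(z)=g(0)\,Dw(x)'\cdot\eta(x,z)'+O(|z|^2).
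\]
The first term integrates to zero, by \eqref{cancel} for the symmetric measure $\lambda_\alp$. The second contributes $O(1-r^\eps)$, by \eqref{moments}. Altogether $I_1[w](x)-Lw(x)=O(1-r^\eps)+o(1)$, and $1-r^\eps\le\eps\log(1/r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The test functions $\phi$ below tend to $+\infty$ at infinity in $\domb$ and have $\del_N\phi<0$ on $\del\dom$. So $u_\alp-\phi$ attains its maximum at some $x\in\dom$, where we apply Definition~\ref{def} with $\delta=1$. We only prove upper bounds, since lower bounds follow by changing all signs.

\smallskip
\noindent\textbf{Step 1 --} \textit{A uniform bound.}
With $\phi=\nu V$, inequality \eqref{barrier} gives
\[
(1+m)\max(u_\alp-\nu V)\le\|f\|_\infty+C_0\nu+m\sup u_\alp.
\]
Letting $\nu\to0$, we find $\|u_\alp\|_\infty\le\|f\|_\infty$. Consequently $|I^1[u_\alp]|\le2m\|f\|_\infty=O(\eps)$.

\smallskip
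\noindent\textbf{Step 2 --} \textit{The nonlocal problem.}
Fix $\nu>0$, take $w$ from Lemma~\ref{lem:dense}, and let $\phi=w+2\nu V$. At the maximum point $x$,
\[
u_\alp\le f+I_1[w]+2\nu I_1[V]+O(\eps).
\]
Inserting Lemma~\ref{lem:dense}, Lemma~\ref{lem:cons} and \eqref{barrier}, we obtain
\[
\max(u_\alp-\phi)\le\nu(1+2C_0)+\big[C_w\,\eps\log^+(1/x_N)-4\nu\gamma(x)\big]+o(1).
\]
By Lemma~\ref{lem:V}$(iii)$, there are $c',t_0>0$, independent of $\alp\ge\frac32$, such that $\gamma(x)\ge c'\eps\,x_N^{-1/2}$ for $x_N\le t_0$. The function $C_w\log^+(1/t)-4\nu c't^{-1/2}$ is bounded above on $(0,t_0]$, and $\gamma\ge0$ everywhere. So the bracket is at most $C\eps$, with $C$ independent of $x$ and $\alp$. We conclude that, uniformly in $\domb$,
\begin{equation}\label{close}
|u_\alp-w|\le\nu(2V+1+2C_0)+o(1)\qquad\text{as }\alp\to2^-.
\end{equation}

\smallskip
\noindent\textbf{Step 3 --} \textit{The local problem.}
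By \eqref{close} and Step~1, the functions $w=w_\nu$ are locally uniformly Cauchy as $\nu\to0$, and their limit is bounded. They are classical solutions of \eqref{local} with data tending to $f$ locally uniformly. Viscosity solutions are stable under such limits, so the limit solves \eqref{local}.

Now let $u$ be any bounded solution of \eqref{local}. After enlarging $C_0$, we have $LV=2aN+2b\cdot(x-2e_N)\le\frac12V+C_0$. Take $\phi$ as in Step~2. Since $\del_N\phi<0$ on $\del\dom$, the inequality $u\le f+L\phi$ holds at a maximum point of $u-\phi$. Hence $\max(u-\phi)\le\nu(1+2C_0)$, and \eqref{close} also holds with $u$ in place of $u_\alp$. For every compact set $K\subset\domb$ it follows that
\[
\limsup_{\alp\to2^-}\ \sup_K|u_\alp-u|\le2\nu\big(2\max_KV+1+2C_0\big).
\]
Since $\nu$ is arbitrary, $u_\alp\to u$ locally uniformly. In particular $u$ is unique.
\end{proof}

\end{document}
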